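\documentclass[11pt]{amsart}
\usepackage[textwidth=15.3cm,centering]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\tr}{tr}

\title{Strong Approximation for Non-orientable Surface Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The equation $C_1^2\cdots C_g^2=I$ describes the representations of a closed non-orientable surface of genus $g$.
For every $g\geq 4$ and every prime $p$ above an absolute constant, we prove that its solutions generating $\SL_2(\F_p)$ form one orbit under the mapping class group.
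There are exactly two orbits of surjections onto $\PSL_2(\F_p)$.
For $g\geq 5$, transitivity holds modulo every integer without small prime factors, so all generating solutions lift to $\SL_2(\Z)$.
The proof combines W.Y.~Chen's classification of generating pairs with incidence bounds in finite projective spaces.
In genus $3$ the number of orbits is unbounded.
\end{abstract}

\maketitle

\section{Introduction}

Consider the equation
\begin{equation}\label{eqn:main}
C_1^2C_2^2\cdots C_g^2=\varepsilon I,\qquad \varepsilon=\pm1,
\end{equation}
in $2\times2$ matrices of determinant $1$.
If $\varepsilon=1$ and $g\geq4$, then one solution generating $\SL_2(\Z)$ is
\begin{equation}\label{eqn:base}
\big((VU)^{-1},\,VU,\,U^{-1},\,U,\,I,\ldots,I\big),\qquad
U=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad V=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\end{equation}
Let $F$ be the free group on $c_1,\ldots,c_g$, and let $\Gamma$ be the group of automorphisms of $F$ fixing the word $c_1^2\cdots c_g^2$.
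It acts on the solutions by substitution, without changing the group that a solution generates.
Two examples are the \emph{twist} and the \emph{transposition}
\begin{align}
(c_i,c_{i+1})&\mapsto(c_ic_{i+1}^{-1}c_i^{-1},\ c_ic_{i+1}^2),\label{eqn:twist}\\
(c_i,c_{i+1})&\mapsto(c_i^2c_{i+1}c_i^{-2},\ c_i).\label{eqn:swap}
\end{align}
The problem of strong approximation asks whether every solution generating $\SL_2(\F_p)$ can be reached from (\ref{eqn:base}) by such substitutions.

The model for this question is the one-holed torus, where McCullough and Wanderley \cite{MW} conjectured that generating pairs of $\SL_2(\F_p)$ are classified by the trace of their commutator.
Trace $-2$ gives the Markoff equation, which was settled for large $p$ by Bourgain--Gamburd--Sarnak \cite{BGS} and Chen \cite{Chen1}.
The other traces were settled for large $p$ this year by Kingsbury-Neuschotz \cite{KN} and Chen \cite{Chen2}.
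For a fixed finite group, Dunfield and Thurston \cite{DT} classified the orbits for orientable surfaces of sufficiently large genus.
For the equation (\ref{eqn:main}) with $g\geq4$, Palesi \cite{Palesi} proved the analogous ergodicity theorem in $\SU(2)$.
We know of no earlier transitivity result for a fixed non-orientable surface and growing $p$.
Our main theorem gives one in every genus $g\geq 4$.

\begin{theorem}\label{thm:prime}
There is an absolute constant $p_0$ such that, for every prime $p>p_0$, every $g\geq4$ and either sign $\varepsilon$, the solutions of (\ref{eqn:main}) generating $\SL_2(\F_p)$ form exactly one orbit under $\Gamma$.
\end{theorem}

The bound on $g$ is sharp, as we show in Section~\ref{sec:counter}.
One more square allows composite moduli. Write
\[
\pi=\langle c_1,\ldots,c_g\mid c_1^2\cdots c_g^2=1\rangle.
\]

\begin{theorem}\label{thm:composite}
Let $g\geq5$, and suppose that every prime factor of $m$ exceeds $p_0$.
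Then $\Aut(\pi)$ acts transitively on the surjections $\pi\to\SL_2(\Z/m)$.
In particular, each of them is the reduction of a surjection $\pi\to\SL_2(\Z)$ that factors through a free group of rank $2$.
\end{theorem}

We do not obtain a numerical value of $p_0$, and we do not treat composite moduli for $g=4$.

\subsection{Interpretation as surface coverings}

Let $N$ be a disc with $g$ twisted bands attached one after another.
Then $F=\pi_1(N)$ and the boundary is $c_1^2\cdots c_g^2$.
Homeomorphisms fixing the boundary pointwise induce elements of $\Gamma$.
Capping the boundary gives the closed surface $N_g$ with $g$ crosscaps.
Its fundamental group is $\pi$, and its mapping class group is $\Out(\pi)$ \cite{ZVC}.

A surjection $\pi\to\PSL_2(\F_p)$ lifts to a generating solution of (\ref{eqn:main}).
The sign $\varepsilon$ records whether it lifts to a homomorphism into $\SL_2(\F_p)$, so it is invariant under $\Aut(\pi)$.
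Theorem~\ref{thm:prime} therefore gives \emph{exactly two orbits of surjections onto $\PSL_2(\F_p)$} for $g\geq4$ and $p>p_0$.
In topological terms, $N_g$ has one type of connected regular covering with group $\SL_2(\F_p)$ and two types with group $\PSL_2(\F_p)$.

\subsection{Handles}

Write $[a,b]=aba^{-1}b^{-1}$. The identity
\begin{equation}\label{eqn:dyck}
c_1^2c_2^2c_3^2=c_1[c_1c_2,\,c_2c_3]c_1^{-1}\cdot(c_1c_2c_3)^2
\end{equation}
gives another basis of $F$, namely $a=c_1^2c_2c_1^{-1}$, $b=c_1c_2c_3c_1^{-1}$, $e_1=c_1c_2c_3$ and $e_j=c_{j+2}$ for $j\geq2$.
With $n=g-2$, equation (\ref{eqn:main}) becomes
\begin{equation}\label{eqn:handle}
[A,B]\,R=I,\qquad R=\varepsilon E_1^2\cdots E_n^2.
\end{equation}
We call $(A,B)$ the \emph{handle} and $(E_1,\ldots,E_n)$ the \emph{tail}.
The loops $a,b$ span a one-holed torus in $N$.
By the classification of surfaces, a homeomorphism fixing $\partial N$ carries it to any other one-holed torus in the interior of $N$.

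The moves (\ref{eqn:twist}) and (\ref{eqn:swap}) can be applied to the tail, and the moves
\begin{equation}\label{eqn:nielsen}
(a,b)\mapsto(a,ba^{\pm1}),\qquad(a,b)\mapsto(ab^{\pm1},b)
\end{equation}
to the handle. To mix the two, we use the identity
\begin{equation}\label{eqn:y}
[a,yb]\cdot ydy^{-1}=[a,b]\,d,\qquad y=d^{-1}bab^{-1}.
\end{equation}
Taking $d=e_1^2$ gives the \emph{push}
\begin{equation}\label{eqn:push}
(b,e_1)\mapsto(yb,\ ye_1y^{-1}).
\end{equation}
If instead $d=e_1e_2$, then $e_1^2e_2^2=d\cdot e_2^{-1}de_2$. Using $d,e_2$ as generators in place of $e_1,e_2$, we obtain the move
\begin{equation}\label{eqn:klein}
(b,d,e_2)\mapsto(yb,\ ydy^{-1},\ ye_2).
\end{equation}
Generators not shown are fixed. Each of these two substitutions fixes $y$, so it is invertible and belongs to $\Gamma$.

\subsection{Generating pairs and incidences}

From now on $p$ is a large prime and $G=\SL_2(\F_p)$. All implied constants are absolute.
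The one deep result that we use is the following.

\begin{theorem}[Chen {\cite[Corollaries 1.4 and 1.5]{Chen2}}, building on \cite{KN}]\label{thm:chen}
For all sufficiently large $p$, two generating pairs of $G$ whose commutators have the same trace are related by the moves (\ref{eqn:nielsen}) and conjugation in $\GL_2(\F_p)$.
\end{theorem}

By Dickson's classification, a proper subgroup of $G$ is reducible over $\overline{\F}_p$, normalises a torus, or has image $A_4$, $S_4$ or $A_5$ in $\PSL_2$.
The same list describes the subgroups of $\SL_2(\C)$ that are not Zariski dense.
A pair is reducible exactly when its commutator has trace $2$.
Let $\mathcal E\subset\F_p$ be the set of traces of elements of order at most $5$ in $\PSL_2(\F_p)$. It contains $0,\pm2$ and has at most $11$ elements.

\begin{lemma}\label{lem:tools}
\begin{enumerate}
\item If $x=\tr A\notin\mathcal E$ and $\tr[A,B]\notin\{2,x^2-2\}$, then $A$ and $B$ generate $G$.
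\item If $Y$ is not scalar, then at most $2p$ matrices $E\in G$ have given values of $\tr E$ and $\tr EY$.
\item For $d\geq2$, the number of incidences between $k$ points and $l$ hyperplanes in $\PP^d(\F_p)$ is at least $kl/(p+1)-\sqrt{p^{d-1}kl}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the only case of Dickson's list left to exclude is that $B$ inverts $A$, and then $[A,B]=A^2$ has trace $x^2-2$.
In (2), the two conditions define an affine plane.
The polynomial $\det-1$ is non-zero on it, because $\det$ is a non-degenerate form on the three-dimensional space of traceless matrices.
Part (3) is the usual eigenvalue bound, as in \cite{Vinh}.
The incidence matrix has density at least $1/(p+1)$, and its product with its transpose is $p^{d-1}I$ plus a multiple of the all-ones matrix.
\end{proof}

\section{Transitivity modulo $p$}

In this section we prove Theorem~\ref{thm:prime}, assuming for now that every orbit of generating solutions contains one whose handle generates $G$.
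That assumption is proved in Section~\ref{sec:handle}.

\subsection{Pairs with a given commutator}

We need to change the handle while keeping the tail fixed, so we first remove the conjugation from Theorem~\ref{thm:chen}.
Elements of maximal order play the role that they have in \cite{BGS}.

\begin{proposition}\label{prop:framed}
Let $\gamma\in G$ be non-scalar with $\tr\gamma\neq2$.
The generating pairs with $[A,B]=\gamma$ form exactly one orbit under the moves (\ref{eqn:nielsen}).
\end{proposition}

\begin{proof}
Let $\mathcal A$ and $\mathcal B$ be the sets of elements of order $p-1$ that occur in such pairs as first and second entry, respectively.
Let $Z$ be the centraliser of $\gamma$ in $\GL_2(\F_p)$.

If $A$ is diagonal with eigenvalue a primitive root $\lambda$, then
$\tr[A,B]=2-(\lambda-\lambda^{-1})^2B_{12}B_{21}$.
We can choose $B$ to make this equal to $\tr\gamma$.
The pair generates $G$ unless $(\tr A)^2=\tr\gamma+2$, and then a conjugate of it has commutator $\gamma$.
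In a generating pair, $A$ does not commute with $\gamma$, since otherwise $B$ would normalise the centraliser of $A$.
So $A$ has at least $p-1$ conjugates under $Z$.
The same reasoning applies to $B$, and gives
\begin{equation}\label{eqn:many}
|\mathcal A|,\ |\mathcal B|\geq(p-1)\big(\tfrac12\varphi(p-1)-2\big)\gg p^2/\log\log p.
\end{equation}

An element $A\in\mathcal A$ generates its centraliser in $G$, so all pairs with commutator $\gamma$ and first entry $A$ lie in one orbit.
Colour $A$ by that orbit, and colour $\mathcal B$ in the same way.
By Theorem~\ref{thm:chen}, $Z$ permutes the orbits transitively.
Hence all colours occur equally often in $\mathcal A$, and likewise in $\mathcal B$.

The matrices $B$ with $\tr\gamma B=\tr B$ form a three-dimensional space.
Each $B\in\mathcal B$ gives a point of the corresponding projective plane, and each $A\in\mathcal A$ gives a line
\[
\ell(A)=\{B:AB=\gamma BA\}=B_0\,\F_p[A],\qquad\text{where }[A,B_0]=\gamma.
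\]
The line determines the algebra $\F_p[A]$.
It therefore determines $A$ up to sign, because the linear equation $\tr\gamma^{-1}A=\tr A$ is satisfied by $A$ and not by $I$.
If $B\in\ell(A)$, then $[A,B]=\gamma$, so $A$ and $B$ have the same colour.

Suppose there is more than one colour, and divide the colours as evenly as possible into two sets.
We obtain at least $|\mathcal A|/6$ lines and $|\mathcal B|/6$ points with no incidences.
This contradicts (\ref{eqn:many}) and Lemma~\ref{lem:tools}(3).
\end{proof}

Call a tail \emph{admissible} if $R$ is non-scalar and $\tr R\neq2$.
The tail of a solution with generating handle is admissible.
Conversely, by Proposition~\ref{prop:framed}, an admissible tail can be completed by a generating handle, and the resulting $\Gamma$-orbit depends only on the tail.
Two admissible tails are \emph{equivalent} if they give the same orbit.
We must show that all of them are equivalent.

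\subsection{Pushing one crosscap}

Write
\[
R=DM,\qquad D=E_1^2,\qquad M=\varepsilon E_2^2\cdots E_n^2.
\]
By (\ref{eqn:handle}) we have $BAB^{-1}=RA$, so the element $y$ of (\ref{eqn:y}) takes the value $MA$.
Thus the push conjugates $E_1$ by $MA$ and replaces $R$ by
\begin{equation}\label{eqn:newR}
R'=MADA^{-1}.
\end{equation}
We say that $E_1$ is \emph{trapped} if $M=-D$.

\begin{lemma}\label{lem:push}
Suppose that the tail is admissible and $E_1$ is not trapped.
The set $Q=\{A\in G:\tr RA=\tr A\}$ has $p^2\pm p$ elements.
For all but $O(p)$ of them, conjugating $E_1$ by $MA$ gives an equivalent admissible tail.
If $D$ is non-scalar, the new $E_1$ can be chosen outside any given set of at most $20p$ matrices.
\end{lemma}

\begin{proof}
Let $\Pi$ be the space of all matrices $A$ with $\tr((R-I)A)=0$.
Since $\det(R-I)=2-\tr R\neq0$, the determinant is a non-degenerate ternary form on $\Pi$. This gives the size of $Q$.

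Suppose $D$ is non-scalar. Each fibre of $A\mapsto ADA^{-1}$ on $Q$ lies in a plane $A\,\F_p[D]$, and it is just $\{\pm A\}$ unless that plane lies in $\Pi$.
Two such planes in $\Pi$ would give $\Pi D=\Pi$.
Then $D(R-I)$ would be a multiple of $R-I$, which is impossible.
So one fibre has at most $2p$ elements and the others have at most $2$.
In particular, the last assertion follows from the others.

Let $A\in Q$ and $x=\tr A$.
Discard those $A$ with $x\in\mathcal E$ or $x^2-2=\tr R$. There are $O(p)$ of them by Lemma~\ref{lem:tools}(2).
For the rest, $RA$ is conjugate to $A$ in $G$, so there is a handle $(A,B)$, and it generates $G$.
The handle after the push also generates $G$ provided that $\tr R'\notin\{2,x^2-2\}$.

If $D$ or $M$ is scalar, then $\tr R'=\tr R\neq2$.
Otherwise, Lemma~\ref{lem:tools}(2) and the bound on the fibres show that $\tr R'=2$ for only $O(p)$ choices of $A$.
Next, substituting $A^{-1}=xI-A$ in (\ref{eqn:newR}) gives
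\[
\tr R'=x^2-\tr(AD)\tr(AM)+\tr(D^{-1}M).
\]
So $\tr R'=x^2-2$ exactly when $A$ is a zero of the quadratic form
\[
\tr(AD)\tr(AM)-\big(\tr(D^{-1}M)+2\big)\det A.
\]
This has $O(p)$ zeros in $Q$ unless it vanishes on $\Pi$.
As $\det$ has rank $3$, vanishing would force $\tr AD$ or $\tr AM$ to vanish on $\Pi$.
In the first case $DM-I=sD$ with $s\neq0$, so $M=D^{-1}+sI$.
Taking determinants gives $s=-\tr D$, and hence $M=-D$.
The second case gives $D=-M$ in the same way. Both are excluded.
\end{proof}

\begin{lemma}\label{lem:conj}
Suppose that the tail is admissible, and that $D$ is scalar or $\tr D\neq\pm\tr M$.
Then all admissible tails obtained by conjugating $E_1$ in $G$ are equivalent.
\end{lemma}

\begin{proof}
In both cases $\tr D\neq\tr M$, and no conjugate of $E_1$ is trapped.
View $G/\{\pm I\}$ as a subset of the projective space $\PP^3(\F_p)$ of matrices.
Partition the points $h$ for which $hE_1h^{-1}$ gives an admissible tail into equivalence classes.
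A push takes $h$ to $h'=MAh$, where $\tr(hDh^{-1}MA)=\tr A$. In other words, $h'$ ranges over the points of $G/\{\pm I\}$ in the plane
\[
h^\perp=\{h':\tr\big((h'D-M^{-1}h')h^{-1}\big)=0\}.
\]
The linear map $h'\mapsto h'D-M^{-1}h'$ is invertible, since $D$ and $M^{-1}$ have no common eigenvalue.
Therefore distinct points $h$ give distinct planes.

Let $h$ lie in the class $\mathcal K$.
By Lemma~\ref{lem:push}, $h^\perp$ contains $p^2/2+O(p)$ points of $\mathcal K$ and only $O(p)$ points of other classes.
Two planes share $p+1$ points.
Taking the union of the planes of $\lfloor p/4\rfloor$ points of $\mathcal K$, we find
\[
|\mathcal K|\geq\frac{p^3}{8}-\frac{p^3}{32}-O(p^2)\gg p^3.
\]
If $\mathcal K'$ were another class, Lemma~\ref{lem:tools}(3) would give $\gg p^5$ incidences between the planes of $\mathcal K$ and the points of $\mathcal K'$.
There are only $O(p^4)$.
\end{proof}

\subsection{Two crosscaps}

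Fix $E_3,\ldots,E_n$ and put $W=\varepsilon E_3^2\cdots E_n^2$, so that $R=E_1^2E_2^2W$.
The two lemmas apply to $E_1$ with $M=E_2^2W$.
By transposing, pushing and transposing back, they also apply to $E_2$ with $D=E_2^2$ and $M=WE_1^2$.

If both $E_1$ and $E_2$ are trapped, then $E_1^4=E_2^4=-R$.
A non-scalar matrix has at most two square roots in $G$, differing by a sign. Hence
\begin{equation}\label{eqn:both}
\text{both trapped}\quad\Longrightarrow\quad E_1^2=\pm E_2^2\ \text{ and }\ W=\pm I.
\end{equation}

Write $t_i=\tr E_i$. The twist changes the traces $(t_1,t_2)$ to $(t_2,s)$, where
\begin{equation}\label{eqn:traces}
s=t_2\tr(E_1E_2)-t_1,\qquad\tr(E_1^2E_2^2)=t_1s-t_2^2+2.
\end{equation}
Call $(t_1,t_2)$ \emph{good} if $t_1,t_2\notin\{0,\pm2\}$ and $t_1^2-2\neq\pm(t_2^2-2)$.

\begin{lemma}\label{lem:escape}
An admissible pair $(E_1,E_2)$ whose squares are not both scalar is equivalent to a pair with good traces.
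\end{lemma}

\begin{proof}
After a transposition, $E_2^2$ is non-scalar.
If $E_1$ is scalar, then a twist and a transposition give $(\pm E_2^2,E_2^{-1})$.
So we may assume that $E_1$ and $E_2$ are non-scalar and $t_2\neq0$.
We show that the traces can then be changed to $(t_2,s)$, with first entry non-scalar and with $s$ outside any seven given values.
Doing this twice proves the lemma.

Suppose one of the $E_i$ is not trapped.
We can conjugate it so that $\tr E_1E_2$ avoids seven given values.
This follows from Lemma~\ref{lem:tools}(2), together with Lemma~\ref{lem:push} if $E_i^2$ is non-scalar and Lemma~\ref{lem:conj} otherwise.
A twist then has the required effect by (\ref{eqn:traces}).

Suppose both are trapped. Then $W=\sigma I$ with $\sigma=\pm1$, and $t_1\neq0$.
In this case we pass through a solution whose handle does not generate.
Choose a generating handle $(A,B)$ and let $x=\tr A$.
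There are $\gg p$ possible values of $x$, by the construction of handles in the proof of Lemma~\ref{lem:push}.
Here $R-I=-(\tr D)D$, so $\tr DA=0$ and $(DA)^2=-I$.
Pushing $E_1$ therefore gives
\[
R'=-DADA^{-1}=A^{-2}.
\]
Now twist. The traces become $(t_2,s)$ with $x^2-2=\sigma(t_1s-t_2^2+2)$, so $s$ is a polynomial of degree $2$ in $x$.
Let $D$ and $M$ now refer to this new tail.
Then $DM=A^{-2}$, and their traces are $\kappa=t_2^2-2$ and $\mu=\sigma(s^2-2)$.
A second push gives $R''=D^{-1}A^{-1}DA^{-1}$, whose trace is $x^2-\tr[A,D]$. Moreover,
\[
x^2(\tr[A,D]-2)=\tr[A^2,D]-2=\kappa^2+\mu^2+(x^2-2)^2-\kappa\mu(x^2-2)-4.
\]
The right side has degree $8$ in $x$.
So for all but $O(1)$ values of $x$, we have $x\notin\mathcal E$ and $\tr R''\notin\{2,x^2-2\}$, and $s$ avoids the given values.
For these $x$, the final handle generates $G$.
\end{proof}

\begin{proposition}\label{prop:two}
For fixed $E_3,\ldots,E_n$, all admissible pairs $(E_1,E_2)$ whose squares are not both scalar are equivalent.
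\end{proposition}

\begin{proof}
First take two admissible pairs $(E_1,E_2)$ and $(E_1',E_2')$ with the same good traces.
By (\ref{eqn:both}), $E_1$ and $E_2$ are not both trapped.
After pushing $E_2$ if necessary, $E_1$ is not trapped.
By pushing $E_1$ we can then arrange that
\[
\tr(WE_1^2)\neq\pm(t_2^2-2).
\]
Indeed, this is automatic if $W$ is scalar, and otherwise it excludes at most $4p$ matrices.
Do the same for the other pair.

Choose $E$ of trace $t_2$ such that $\tr(E^2W)\neq\pm(t_1^2-2)$ and both $(E_1,E)$ and $(E_1',E)$ are admissible.
Each condition is automatic if the matrix multiplying $E^2$ is scalar, and otherwise excludes $O(p)$ of the $p^2\pm p$ candidates.
Matrices of a given trace other than $\pm2$ are conjugate in $G$, so Lemma~\ref{lem:conj} gives
\[
(E_1,E_2)\sim(E_1,E)\sim(E_1',E)\sim(E_1',E_2').
\]

It remains to connect different good traces.
Given good $(t_1,t_2)$, all but $O(1)$ values of $s$ make $(t_2,s)$ good and $t_1s-t_2^2+2\neq\pm2$.
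Every triple $(\tr E_1,\tr E_2,\tr E_1E_2)$ occurs in $G$ \cite{Macbeath}.
So by (\ref{eqn:traces}) there is a pair with traces $(t_1,t_2)$ whose twist has traces $(t_2,s)$, and for which $\tr(E_1^2E_2^2)\neq\pm2$.
It is admissible if $W$ is scalar. Otherwise some simultaneous conjugate is admissible, by Lemma~\ref{lem:tools}(2).
Two such steps lead from any two good pairs of traces to a common one $(s,s')$.
Lemma~\ref{lem:escape} completes the proof.
\end{proof}

\subsection{Completing the proof}

For every $W$ there is an $E$ with $E^2$ non-scalar and $\tr(E^2W)\neq\pm2$.
In particular, admissible tails exist, and so do generating solutions.

Take any admissible tail. Some $E_j^2$ is non-scalar, and transpositions bring a conjugate of $E_j$ to the first position.
By Proposition~\ref{prop:two}, we can replace $(E_1,E_2)$ by $(E,I)$ with $E$ as above.
Transpositions then move the entry $I$ to the end, leaving the other entries unchanged.
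After $n-1$ repetitions the tail is $(E,I,\ldots,I)$.
In the last repetition $W=\varepsilon I$, so the final $E$ can be chosen independently of the original tail.
All admissible tails are thus equivalent.
Together with Proposition~\ref{prop:handle} below, this proves Theorem~\ref{thm:prime}.\qed

\section{Existence of a generating handle}\label{sec:handle}

The relation (\ref{eqn:main}) plays no role in this section.

\begin{proposition}\label{prop:handle}
For $p$ above an absolute constant and $g\geq4$, the $\Gamma$-orbit of any generating $g$-tuple in $G$ contains a tuple whose handle generates $G$.
\end{proposition}

We prove the analogue over $\C$ and then reduce modulo $p$.
For orientable surfaces, handles with large image are found in \cite{GKM,PX}.
The use of integrality and Galois conjugation below follows \cite{BGMW,PSW}.

\subsection{Summing over a finite set of characters}

The next lemma is proved by summing a cocycle over a finite invariant set.
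This is a real-valued version of Martin's proof \cite{Martin} of Chen's congruence \cite{Chen1}; see also \cite{DLM}.

\begin{lemma}\label{lem:sum}
Let $S$ be a torus with two boundary components, and let $\rho\colon\pi_1(S)\to\SL_2(\C)$.
Suppose that $\rho(\alpha)^{120}=I$ for every non-separating simple closed curve $\alpha$.
Then both boundary traces are algebraic integers in $[-2,2]$.
\end{lemma}

\begin{proof}
There is a free basis $\xi,\eta,\zeta$ of $\pi_1(S)$ such that $\xi,\eta,\zeta,\xi\eta,\eta\zeta,\zeta\xi$ are non-separating simple curves and the boundary curves are $\xi\eta\zeta$ and $\xi\zeta\eta$.
By Fricke's relations, the two boundary traces are the roots of a monic quadratic whose coefficients are integer polynomials in the other six traces, and these traces together determine the character \cite[Section 5]{Goldman2}.
So the boundary traces are algebraic integers, and only finitely many characters satisfy the hypothesis.
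If $\rho$ is reducible, all its eigenvalues are roots of unity and we are done.

Suppose $\rho$ is irreducible and the trace on the boundary curve $\partial_1$ lies outside $[-2,2]$.
Put the base point on $\partial_1$, and conjugate so that $\rho(\partial_1)=\operatorname{diag}(\lambda,\lambda^{-1})$ with $|\lambda|\neq1$.
Let $\widetilde O$ be the set of irreducible representations satisfying the hypothesis and taking this value on $\partial_1$.
The group $\C^\times$ acts freely on $\widetilde O$ through conjugation by $\operatorname{diag}(t,1)$, with finite quotient $O$.
Choose $f\colon\widetilde O\to\R$ with $f(t\cdot\omega)=f(\omega)+\log|t|$.

For a mapping class $\phi$ fixing $\partial S$, the function
$\Delta_\phi(\omega)=f(\omega\circ\phi)-f(\omega)$
descends to $O$, and $\Delta_{\phi\psi}(\omega)=\Delta_\phi(\omega)+\Delta_\psi(\omega\circ\phi)$. Hence
\[
\Theta(\phi)=\sum_{\omega\in O}\Delta_\phi(\omega)
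\]
is a homomorphism to $\R$.
It vanishes on non-separating Dehn twists, since their $120$th powers act trivially on $\widetilde O$.
The twist $T_{\partial_2}$ acts trivially, while $T_{\partial_1}$ acts as conjugation by $\rho(\partial_1)^{\pm1}$.
The chain relation \cite[Section 4.4]{FM} expresses $T_{\partial_1}T_{\partial_2}$ as a product of twelve non-separating twists. Therefore
\[
0=\Theta(T_{\partial_1}T_{\partial_2})=\pm2\,|O|\log|\lambda|,
\]
a contradiction.
\end{proof}

\subsection{Complex representations}

\begin{proposition}\label{prop:complex}
If $g\geq4$ and $\rho\colon F\to\SL_2(\C)$ has Zariski dense image, then some handle in its $\Gamma$-orbit generates a Zariski dense subgroup.
\end{proposition}

\begin{proof}
Suppose not. In this proof, all tuples and handles belong to the orbit of $\rho$.
For a tuple $(A,B,E_1,\ldots,E_n)$, let $K$ be generated by $A$, $B$ and all products $E_iE_j$.
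The image of $\rho$ is generated by $K$ and $E_2$. We use two facts.

\begin{itemize}
\item[(a)] $K$ is generated by $A$, $B$ and the matrices $D=PE_j^2P^{-1}$ and $D=PE_jE_{j+1}P^{-1}$, where $P=E_1^2\cdots E_{j-1}^2$.
For each such $D$, the pair $(A,D^{-1}B)$ is a handle.
To see this, transpose the relevant entries to the front and apply (\ref{eqn:push}) or (\ref{eqn:klein}), noting that $yb=d^{-1}ba$.

\item[(b)] Let $K'$ be the group attached to the tuple obtained by (\ref{eqn:klein}).
Then $\langle K,K'\rangle$ contains $E_2(BAB^{-1})E_2^{-1}$.
Indeed, let $D=E_1E_2$ and $Y=D^{-1}BAB^{-1}$. Then $K'$ contains $(YE_2)^2$, and $K$ contains $Y$, $E_2^2$ and $E_2DE_2^{-1}$.
\end{itemize}

Call a matrix \emph{large} if its order in $\PSL_2(\C)$ is infinite or greater than $5$.
If $A$ is large, then in any handle $(A,B)$ the matrix $B$ either shares a fixed point in $\PP^1(\C)$ with $A$ or exchanges the two fixed points of $A$.

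\emph{Step 1.}
Suppose $A$ is large and, in every handle $(A,B)$ with this first entry, $B$ preserves the fixed set $\Omega$ of $A$.
By (a), $K$ and $K'$ preserve $\Omega$.
By (b), so does the large matrix $E_2BAB^{-1}E_2^{-1}$, whose fixed set is $E_2\Omega$.
Hence $E_2\Omega=\Omega$, contradicting density.
In particular, the first entry of a handle is never parabolic.

The same argument, with the centraliser of $A$ in place of the stabiliser of $\Omega$, applies if $A$ is non-scalar and commutes with every such $B$.
If all handles were scalar, then $K$ would be scalar by (a). So some handle is non-abelian.

\emph{Step 2.}
Suppose a non-abelian handle fixes a point, which we call $\infty$.
Its derivative at $\infty$ defines a character of $\Z^2$.
If this character had finite image, it would kill a primitive vector.
The moves (\ref{eqn:nielsen}) would then make $A$ parabolic or scalar, which is impossible.
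So after these moves we may assume that $A$ has infinite order.
Replacing $B$ by some $BA^j$, we may also assume that the derivative of $B$ has infinite order and that $B\neq\pm E_1E_2$.
With at most one exception, the matrices $A_k=AB^k$ are semisimple of infinite order.
Their fixed points $z_k\neq\infty$ are distinct, since the handle is non-abelian.

For each $D$ in (a), the pair $(A_k,D^{-1}B)$ is a handle.
So $D^{-1}B$ fixes $\infty$, fixes $z_k$, or sends $\infty$ to $z_k$.
As $k$ varies, this forces it to fix $\infty$.
We have shown that $K$ fixes the fixed point of any non-abelian reducible handle.

Now apply (\ref{eqn:klein}) to the tuple with handle $(A_k,B)$.
The new handle fixes $\infty$, and it is non-abelian for all but finitely many $k$, because $(E_1E_2)^{-1}B$ is non-scalar.
So $K'$ fixes $\infty$ too.
By (b), $A_k$ fixes $B^{-1}E_2^{-1}\infty$ for infinitely many $k$.
Hence $E_2$ fixes $\infty$, again contradicting density.

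\emph{Step 3.}
By Steps 1 and 2, no handle has a large first entry.
Every handle therefore generates a finite group.
Indeed, a reducible handle is abelian, and in a handle normalising a torus the moves (\ref{eqn:nielsen}) put $A$ in the torus.
Also $\rho(\alpha)^{120}=I$ for every curve $\alpha$ that is non-separating in an embedded one-holed torus.
Thus Lemma~\ref{lem:sum} applies to every two-holed torus in $N$.

Apply (\ref{eqn:dyck}) to any three of the bands, in cyclic order.
It shows that $c_ic_j$ is such a curve $\alpha$, and that $c_ic_jc_l$ is a one-sided simple curve disjoint from a one-holed torus, for $i<j<l$.
Since $g\geq4$, each $c_i$ is also disjoint from a one-holed torus.
The square of each of these one-sided curves is a boundary curve of a two-holed torus.
Hence the traces of $c_i$, $c_ic_j$ and $c_ic_jc_l$ are real algebraic integers.

Every trace is a rational polynomial in these, so the character of $\rho$ is real.
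Every trace is also an integer polynomial in the traces of increasing products of the $c_i$, and those are algebraic integers by induction using Fricke's quadratic.
An irreducible representation with real character is conjugate into $\SL_2(\R)$ or $\SU(2)$.
Here it must be $\SU(2)$, because the image contains a non-abelian finite group.
All of this holds for every Galois conjugate of $\rho$.
By Kronecker's theorem, every element of the image has finite order.
By Schur's theorem the image is finite, a contradiction.
\end{proof}

\subsection{Reduction modulo $p$}

\begin{proof}[Proof of Proposition~\ref{prop:handle}]
By Dickson's list, a set of matrices generates $G$, for $p\geq7$, exactly when it acts absolutely irreducibly on the sixth symmetric power.
The same criterion characterises Zariski density over $\C$.
Equivalently, the words of length at most $48$ span the algebra of $7\times7$ matrices.
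In particular, some $g'$ of the $C_i$ already generate $G$, where $4\leq g'\leq48$.
Their bands form a subsurface of $N$, and a one-holed torus in it is one in $N$.
So it suffices to treat each fixed $g\leq48$.

Suppose there are counterexamples for infinitely many $p$.
Their ultraproduct is a tuple over a field of characteristic $0$, and the subfield generated by its entries embeds in $\C$.
This tuple satisfies the spanning criterion.
By Proposition~\ref{prop:complex}, so does the handle of its image under some $\phi\in\Gamma$.
The same $\phi$ then produces a generating handle for infinitely many of the counterexamples, which is a contradiction.
\end{proof}

\section{Composite moduli: proof of Theorem~\ref{thm:composite}}

Let $g\geq5$, and let $\rho_0$ be the representation (\ref{eqn:base}).
We show that every surjection modulo $m$ is in the orbit of $\rho_0$.
Write $\fg$ for the traceless matrices over $\F_p$, and $\pi^+$ for the subgroup of orientation-preserving loops.
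Since $G$ is perfect, a surjection $\pi\to G$ remains surjective on $\pi^+$.

\subsection{Prime powers}

Let $\rho\colon\pi\to G$ be surjective.
Call a two-sided simple closed curve $\alpha$ in $N_g$ \emph{unipotent} if $\rho(\alpha)=I+\nu_\alpha$ with $\nu_\alpha^2=0$.
Let $\fg^w$ be the adjoint module twisted by the orientation character.

\begin{lemma}\label{lem:span}
The cycles $\alpha\otimes\nu_\alpha$, for unipotent $\alpha$, span $H_1(N_g;\fg^w)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:prime}, it suffices to prove this for one $\rho$.
Let $V'$ be lower unipotent with entry $3/2$.
Then $U,V'$ generate $G$ and $\tr[U,V']+2=(5/2)^2$, so $[U,V']$ is a square in $G$.
By (\ref{eqn:dyck}), there are generators $E_1,E_2,E_3$ of $G$ with $E_1^2E_2^2E_3^2=I$ and $E_1E_2$ conjugate to $U$.
Let $A$, $B$ and any remaining $E_j$ be $I$.

Using the trace form, we must show that a cocycle $z\colon\pi\to\fg^w$ is a coboundary if
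\begin{equation}\label{eqn:vanish}
\tr\big(z(\alpha)\nu_\alpha\big)=0\qquad\text{for all unipotent }\alpha.
\end{equation}
Both $\rho$ and $z$ factor through $\Z^2*\pi'$, where $\Z^2$ is generated by $a,b$ and $\pi'=\pi_1(N_{g-2})$.
Let $d=e_1e_2$. The curves $d$, $d^{-1}b$ and $d^{-1}ba$ are unipotent.
Dragging the whole handle around an orientation-preserving loop $h\in\pi'$ gives a homeomorphism that conjugates $a$ and $b$ by $h$ in this quotient.
So (\ref{eqn:vanish}) gives
\[
\tr\big((h\cdot z(a))\nu_d\big)=\tr\big((h\cdot z(b))\nu_d\big)=0
\]
for all such $h$. As $\fg$ is irreducible, $z(a)=z(b)=0$.

Now drag just one foot of the handle around $h$, as in \cite[Section 6]{DT}.
This produces a two-sided simple curve equal to $hb$ modulo the normal closure of $a$.
Hence (\ref{eqn:vanish}) holds for every element of $\pi^+$ with unipotent image, whether simple or not.
Multiplying such an element by $h_0\in\pi^+\cap\ker\rho$ shows that $z(h_0)$ is orthogonal to all nilpotent matrices, so $z(h_0)=0$.
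The restriction of $z$ to $\pi^+$ therefore comes from $G$, and $H^1(G,\fg)=0$ for $p\geq7$ \cite[Lemma 2.48]{DDT}.
Restriction to a subgroup of index $2$ is injective on cohomology, since $p$ is odd. So $z$ is a coboundary.
\end{proof}

Two representations modulo $p^{k+1}$ that agree modulo $p^k$, and reduce to $\rho$, differ by a cocycle in $Z^1(\pi,\fg)$.
For $p\geq5$, any lift of $I+\nu_\alpha$ has $p^k$th power $I+p^k\nu_\alpha$ modulo $p^{k+1}$.
So $T_\alpha^{p^k}$ inserts $I\pm p^k\nu_\alpha$ wherever a loop crosses $\alpha$.
This is translation by the cocycle Poincar\'e dual to $\pm\alpha\otimes\nu_\alpha$, as in Goldman's description of twist flows \cite{Goldman1}.
By Lemma~\ref{lem:span}, these translations span $H^1(\pi,\fg)$.
Inner automorphisms supply the coboundaries.
Induction on $k$, starting from Theorem~\ref{thm:prime}, proves Theorem~\ref{thm:composite} for $m=p^k$.

\subsection{Several primes}

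We separate the primes by taking powers of twists, as is done for the Markoff equation in \cite{MP}.
Write $m=m'p^k$, where $p$ is the largest prime factor and $p\nmid m'$.
The exponent $e$ of $\SL_2(\Z/m')$ is prime to $p$.
Let $\Lambda$ be the normal subgroup of the mapping class group generated by the $e$th powers of Dehn twists.
It fixes every conjugacy class of representations modulo $m'$.
By induction on the number of prime factors, it suffices to show that $\Lambda$ is transitive on conjugacy classes of surjections modulo $p^k$.

The mapping class group of $N_g$ is generated by the Dehn twists about the curves $c_ic_{i+1}$ and $c_1c_2\cdots c_{2j}$, together with the transposition (\ref{eqn:swap}) for $i=g-1$ \cite{Chillingworth,PS}.
Under $\rho_0$, each of these curves $\alpha$ maps to $I$, $U$ or $V$.
So $T_\alpha^{p^k}$ fixes $\rho_0$ modulo $p^k$, and $T_\alpha$ acts on $\rho_0$ as some power of $T_\alpha^e$.
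Since $\rho_0(c_g)=I$, the last transposition has the same effect on $\rho_0$ as the move (\ref{eqn:twist}) for $i=g-1$, which is a Dehn twist about $c_{g-1}c_g$.

Every generator thus maps $\rho_0$ into the orbit $\Lambda\rho_0$.
As $\Lambda$ is normal, this orbit is invariant under the whole mapping class group.
By the prime power case, it contains every surjection.\qed

\section{Counterexamples in genus $3$}\label{sec:counter}

Up to isotopy, $c_1c_2c_3$ is the only simple closed curve in $N_3$ with orientable complement \cite{Scharlemann}.
Hence the mapping class group preserves this curve, and also the handle that is its complement.

\subsection{Example: $\varepsilon=1$}

The trace of $E_1=C_1C_2C_3$ is constant on orbits.
If it is not $0$ or $\pm2$, then $E_1^{-2}$ is the commutator of a generating pair by Proposition~\ref{prop:framed}.
So for large $p$ there are at least $p-3$ orbits of generating solutions.

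\subsection{Example: $\varepsilon=-1$}

Take
\[
A=U,\qquad B=I,\qquad E_1=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
These matrices generate $G$ and satisfy $[A,B]E_1^2=-I$.
Every handle in their orbit has cyclic image in $\PSL_2(\F_p)$.
Thus Proposition~\ref{prop:handle} also fails for $g=3$, and this orbit differs from all those with a generating handle.

\end{document}
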